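\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\allowdisplaybreaks

\begin{document}
\title{Gray--Wyner Regions for All Binary Sources\\ and for $q$-ary Symmetric Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gray--Wyner rate region has had a single-letter description since 1974, but evaluating that description is a nonconvex problem. Yu solved it for the doubly symmetric binary source (DSBS). We solve it for every pair of binary random variables. The boundary of the region consists of three planar faces and one further part. On that part the optimal auxiliary variable is unique, it is a single bit, and its bias is the only root of an explicit scalar equation. As a consequence, we obtain a closed form for the relaxed Wyner common information of every binary source. We also show that one auxiliary bit determines the lossy region of every binary source under Hamming distortion, and we evaluate the lossless region of every positively correlated $q$-ary symmetric source. The proofs rest on the fact that the first-order conditions define a map with negative Schwarzian derivative.
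\end{abstract}

\section{Introduction}

In the Gray--Wyner system \cite{GW}, an encoder observes a memoryless source $(X,Y)\sim P$ on finite alphabets. It sends a common message of rate $R_0$ to two decoders, and private messages of rates $R_1$ and $R_2$ to the decoders of $X$ and $Y$, respectively. Lossless reconstruction is possible exactly when some auxiliary variable $W$ satisfies
\[
R_0\ge I(X,Y;W),\qquad R_1\ge H(X|W),\qquad R_2\ge H(Y|W).
\]
For $R_1\le H(X)$ and $R_2\le H(Y)$, the least common rate is therefore $\Upsilon(H(X)-R_1,H(Y)-R_2)$, where
\begin{equation}
\Upsilon(\alpha,\beta):=\min_{P_{W|XY}:\ I(X;W)\ge\alpha,\ I(Y;W)\ge\beta}I(X,Y;W).\label{eq:U}
\end{equation}
The function $\Upsilon$ is convex and nondecreasing, and the chain rule gives
\begin{equation}
\Upsilon(\alpha,\beta)\ge\max\{\alpha+\beta-I(X;Y),\ \alpha,\ \beta\}.\label{eq:lower}
\end{equation}

The feasible set in \eqref{eq:U} is not convex. For general alphabets, even Wyner's common information, which can be read off from $\Upsilon$, is NP-hard to compute \cite{BV}. Gray and Wyner conjectured a formula for the DSBS, and Yu \cite{Yu} proved it. His theorem says that, for the DSBS, either \eqref{eq:lower} is tight or \eqref{eq:U} is attained by a uniform bit joined to $X$ and to $Y$ by binary symmetric channels. His proof compares the source with a second DSBS and applies a convexity theorem for that source. Both steps use the symmetry.

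For other binary sources, the results we know concern special parts of the region. Witsenhausen \cite{Wit} computed Wyner's common information, which is attained on the face $\Upsilon=\alpha+\beta-I(X;Y)$. The faces $\Upsilon=\alpha$ and $\Upsilon=\beta$ are governed by the conditional entropy bound of Witsenhausen and Wyner \cite{WW}. There the channel is fixed, so one takes the convex envelope of a function of one variable; see \cite{AGKN,Guo} for its geometry. The behavior of $\Upsilon$ at the origin is equivalent to hypercontractivity \cite{Nair}. Cao, Fan, Han, Qiu, and Wang \cite{Cao} recently found the hypercontractive constants of positively correlated binary pairs with equal marginals, and of the ternary symmetric source. For $q$-ary symmetric sources, the faces $\Upsilon=\alpha$ and $\Upsilon=\beta$ follow from the nonlinear data processing inequality of Gu and Polyanskiy \cite{GP}. Numerical computation of the region is studied in \cite{Chen}.

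\subsection{Our Contributions}

We remove the symmetry assumption from Yu's theorem. Theorem~\ref{thm:binary} evaluates $\Upsilon$ on the whole three-parameter family of binary sources, including those with a zero entry. It also shows that the optimizer is unique wherever \eqref{eq:lower} is strict. Theorem~\ref{thm:lossy} treats the lossy problem for the same sources, and Theorem~\ref{thm:q} treats symmetric sources on alphabets of any size. The proofs do not use the results of \cite{Yu}, so they include a new proof of the Gray--Wyner conjecture.

The main step is to show that the entropy functional behind \eqref{eq:U}, which is defined on the simplex of $2\times2$ distributions, touches each supporting hyperplane at most twice. The same argument shows that the first-order conditions are sufficient for global optimality.

Several of our tools are borrowed. Supporting hyperplanes were used for common information in \cite{Wit}, and they play the role of the auxiliary measure in \cite{Yu}. The link between entropy functionals, matrix norms and fixed-point recursions is familiar from hypercontractivity \cite{Nair} and from spin systems \cite{GSV}. Limiting the number of fixed points by the Schwarzian derivative is a classical method of one-dimensional dynamics \cite{Singer}. Our reduction of the $q$-ary problem to two-valued vectors follows ideas of \cite{Wolff,GSVY}.

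\subsection{Notations}

Logarithms are natural, $h$ is the binary entropy function, $[x]^+:=\max\{x,0\}$, and $[q]:=\{1,\dots,q\}$. We write $\wedge$ and $\vee$ for minimum and maximum, and $X-W-Y$ for a Markov chain. Auxiliary variables have finite alphabets, and a \emph{bit} is one with alphabet $\{0,1\}$. The \emph{posteriors} of $W$ are the distributions $Q^w:=P_{XY|W=w}$ with $P_W(w)>0$. We identify two auxiliary variables if they have the same posteriors with the same total weights, and uniqueness is meant in this sense. For a bit whose two posteriors have the same support as $P$, put
\[
\ell(x,y):=\ln\frac{Q^1(x,y)}{Q^0(x,y)},\qquad
\ell_X(x):=\ln\frac{Q^1_X(x)}{Q^0_X(x)},\qquad
\ell_Y(y):=\ln\frac{Q^1_Y(y)}{Q^0_Y(y)}.
\]
Finally, $\cB:=(0,H(X))\times(0,H(Y))$. Since $\Upsilon$ is Lipschitz (see Section~\ref{sec:pre}), it suffices to evaluate it on $\cB$.

\section{Main Results}

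\subsection{Gray--Wyner Region for Binary Sources}

Let $P=(P_{xy})$ be a distribution on $\{0,1\}^2$, with means $a:=\mathbb EX$, $b:=\mathbb EY$ and correlation coefficient $\rho$. If $X$ and $Y$ are independent, then $\Upsilon=\alpha+\beta$. If $|\rho|=1$, then $\Upsilon=\alpha\vee\beta$. After relabeling $Y$ if necessary, we may therefore assume $0<\rho<1$. Then $P_{00},P_{11}>0$, and at most one entry of $P$ vanishes.

If $W\sim\Bern(t)$, $0<t<1$, has correlation $r\ge0$ with $X$, then the means $a_w:=\mathbb E[X|W=w]$ are
\begin{equation}
a_0=a-r\sqrt{\frac{a(1-a)t}{1-t}},\qquad a_1=a+r\sqrt{\frac{a(1-a)(1-t)}{t}}.\label{eq:aw}
\end{equation}
Call $r$ admissible if these lie in $[0,1]$. The mutual information
\[
i_a(t,r):=h(a)-(1-t)h(a_0)-th(a_1)
\]
is strictly increasing in $r$. Define $b_0,b_1$ and $i_b$ in the same way for $Y$. Given $(\alpha,\beta)\in\cB$, let $r_1(t)$ be the largest admissible $r$ with $i_a(t,r)\le\alpha$, and let $r_2(t)$ be the largest admissible $r$ with $i_b(t,r)\le\beta$. Set
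\begin{align*}
\cD_2&:=\{(\alpha,\beta)\in\cB:\ r_1(t)r_2(t)\ge\rho\text{ for some }t\},\\
\cD_3&:=\{(\alpha,\beta)\in\cB:\ i_b(t,\rho r_1(t))\ge\beta\text{ for some }t\},\\
\cD_4&:=\{(\alpha,\beta)\in\cB:\ i_a(t,\rho r_2(t))\ge\alpha\text{ for some }t\},\\
\cD_1&:=\cB\setminus(\cD_2\cup\cD_3\cup\cD_4).
\end{align*}
The values $\rho r_1$ and $\rho r_2$ are admissible, being realized by the chains $W-X-Y$ and $W-Y-X$.

From now on, $a_w$ is evaluated at $r_1(t)$ and $b_w$ at $r_2(t)$. Let $J$ be the set of $t$ for which all four of these numbers lie in $(0,1)$. For $t\in J$ and $1<\kappa<\infty$, the coupling of $\Bern(a_w)$ and $\Bern(b_w)$ with odds ratio $\kappa$ is
\begin{equation}
Q^w=\begin{bmatrix}1-a_w-b_w+z_w&b_w-z_w\\ a_w-z_w&z_w\end{bmatrix},\qquad
z_w=\frac{n_w-\sqrt{n_w^2-4\kappa(\kappa-1)a_wb_w}}{2(\kappa-1)},\label{eq:Qw}
\end{equation}
where $n_w:=1+(\kappa-1)(a_w+b_w)$. For $\kappa=\infty$ put $z_w:=a_w\wedge b_w$. Choose $\kappa$ so that
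\begin{equation}
(1-t)z_0+tz_1=P_{11}.\label{eq:kappa}
\end{equation}
Then $(1-t)Q^0+tQ^1=P$. Let $W_t\sim\Bern(t)$ be the bit with these posteriors, and put
\[
G(t):=I(X,Y;W_t)=H(P)-(1-t)H(Q^0)-tH(Q^1).
\]
Our main result is proved in Section~\ref{sec:binary}.

\begin{thm}[Gray--Wyner Region for Binary Sources]\label{thm:binary}
For every binary source with $0<\rho<1$, the following hold.
\begin{enumerate}
\item Let $(\alpha,\beta)\in\cD_1$. Then $J$ is a nonempty open interval. For each $t\in J$, equation \eqref{eq:kappa} has a unique solution $\kappa\in(1,\infty]$, and the linear system
\begin{equation}
\ell(x,y)=\lambda\ell_X(x)+\mu\ell_Y(y)+c,\qquad(x,y)\in\supp P,\label{eq:lin}
\end{equation}
for the bit $W_t$ has a unique solution $(\lambda,\mu,c)$. Moreover, $c=G'(t)$, and the equation $c=0$ has exactly one root $t^*\in J$.
\item For all $(\alpha,\beta)\in\cB$,
\[
\Upsilon(\alpha,\beta)=\begin{cases}
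G(t^*)=\min_{t\in J}G(t),&(\alpha,\beta)\in\cD_1,\\
\alpha+\beta-I(X;Y),&(\alpha,\beta)\in\cD_2,\\
\alpha,&(\alpha,\beta)\in\cD_3,\\
\beta,&(\alpha,\beta)\in\cD_4.
\end{cases}
\]
\item On $\cD_1$, the bit $W_{t^*}$ is the only optimizer in \eqref{eq:U}.
\end{enumerate}
\end{thm}

In particular, $c$ is negative to the left of $t^*$ and positive to the right, so bisection finds the global optimum. For the DSBS one has $t^*=1/2$, which gives Yu's formula; see Remark~\ref{rem:dsbs}.

If only the sum of the private rates matters, the solution is simpler. This tradeoff is described by the relaxed Wyner common information \cite{SG},
\[
C_\gamma:=\min\{I(X,Y;W):I(X;Y|W)\le\gamma\}.
\]
Put $m:=P_{00}+P_{11}$, $\delta_-:=\frac12\bigl(m-\sqrt{m^2-4P_{01}P_{10}}\bigr)$, and $\delta_+:=P_{00}\wedge P_{11}$. Since $\rho>0$, we have $\delta_-<\delta_+$.

\begin{cor}[Relaxed Common Information for Binary Sources]\label{cor:wyner}
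For every binary source with $0<\rho<1$ and every $\gamma\in[0,I(X;Y)]$,
\begin{equation}
C_\gamma=m\left[h\!\left(\frac{P_{11}}m\right)-h\!\left(\frac\delta m\right)\right],\label{eq:C}
\end{equation}
where $\delta$ is the unique solution in $[\delta_-,\delta_+]$ of
\begin{equation}
h(\delta+P_{10})+h(\delta+P_{01})-H(m-\delta,P_{01},P_{10},\delta)=\gamma.\label{eq:gamma}
\end{equation}
\end{cor}

\begin{IEEEproof}
For $\delta_-<\delta<\delta_+$, the source is a mixture, with positive weights, of
\[
Q^0=\begin{bmatrix}m-\delta&P_{01}\\P_{10}&\delta\end{bmatrix}
\quad\text{and}\quad
Q^1=\begin{bmatrix}\delta&P_{01}\\P_{10}&m-\delta\end{bmatrix}.
\]
For the resulting bit $W$, the right side of \eqref{eq:C} is $I(X,Y;W)$. The left side of \eqref{eq:gamma}, which we call $\gamma(\delta)$, is $I(X;Y|W)$. Define the positive numbers
\[
k_0:=\ln\frac{m-\delta}{\delta},\qquad k_1:=\ln\frac{m-\delta+P_{01}}{\delta+P_{01}},\qquad k_2:=\ln\frac{m-\delta+P_{10}}{\delta+P_{10}}.
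\]
Then $\ell(x,y)=k_0(x+y-1)$, $\ell_X=(-k_1,k_2)$ and $\ell_Y=(-k_2,k_1)$. Hence
\begin{equation}
\ell=\lambda(\delta)(\ell_X+\ell_Y),\qquad\lambda(\delta):=\frac{k_0}{k_1+k_2}.\label{eq:ld}
\end{equation}
The inequality $\lambda(\delta)<1$ is equivalent to $\delta(m-\delta)>P_{01}P_{10}$, which holds. By Lemma~\ref{lem:bit} below, with $\lambda=\lambda(\delta)$, the bit $W$ minimizes
\[
I(X,Y;W)-\lambda I(X;W)-\lambda I(Y;W)=(1-\lambda)I(X,Y;W)+\lambda I(X;Y|W)-\lambda I(X;Y).
\]
So it attains $C_{\gamma(\delta)}$. The right side of \eqref{eq:C} is strictly decreasing in $\delta$, so the continuous function $\gamma(\delta)$ is injective. Its endpoint values are $\gamma(\delta_-)=0$ and $\gamma(\delta_+)=I(X;Y)$. At $\delta_+$ both sides of \eqref{eq:C} vanish. At $\delta_-$ the same construction gives the upper bound, and the lower bound follows from $C_0\ge C_{\gamma(\delta)}$ as $\delta\downarrow\delta_-$.
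\end{IEEEproof}

The case $\gamma=0$ is Witsenhausen's result \cite{Wit}. The optimal bit above has bias $(P_{11}-\delta)/(m-2\delta)$. Thus the bias varies along the boundary of the region whenever $P_{00}\ne P_{11}$.

Now allow Hamming distortions $D_1$ and $D_2$. By \cite{GW}, the least common rate is
\[
R_0(R_1,R_2,D_1,D_2)=\inf\{I(X,Y;W):R_{X|W}(D_1)\le R_1,\ R_{Y|W}(D_2)\le R_2\}.
\]
Here $R_{X|W}$ is the conditional rate-distortion function \cite{Gray}. For binary $X$ it equals $\sum_wP_W(w)[H(Q^w_X)-h(d)]^+$, where $d$ is the largest number in $[0,1/2]$ with $\sum_wP_W(w)\min\{Q^w_X(0),Q^w_X(1),d\}\le D_1$.

\begin{thm}[Lossy Gray--Wyner Region for Binary Sources]\label{thm:lossy}
For every binary source with $0<\rho<1$ and all $R_1,R_2,D_1,D_2\ge0$,
\[
R_0(R_1,R_2,D_1,D_2)=\min_{\text{bits }W}\Bigl\{I(X,Y;W)+[R_{X|W}(D_1)-R_1]^++[R_{Y|W}(D_2)-R_2]^+\Bigr\}.
\]
\end{thm}

Operationally, an optimal scheme uses a binary common description and moves any excess private rate to the common link. No time sharing is needed. The proof is in Section~\ref{sec:lossy}.

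\subsection{Gray--Wyner Region for $q$-ary Symmetric Sources}

Let $q\ge3$ and $0<\rho<1$. In the $q$-ary symmetric source, $X$ is uniform on $[q]$, and $Y$ equals $X$ with probability $\rho$ and is otherwise drawn uniformly and independently. Define
\[
h_q(x):=h(x)+x\ln(q-1),\qquad d(r):=(1-1/q)(1-r),\qquad i(r):=\ln q-h_q(d(r)).
\]
Then $p:=\mathbb P(X\ne Y)=d(\rho)$, and $i$ increases from $0$ to $\ln q$ on $[0,1]$. For $s\in(0,1]$, let $r_1(s)$ and $r_2(s)$ be the largest numbers in $[0,1]$ with $s\,i(r_1)\le\alpha$ and $s\,i(r_2)\le\beta$. Set
\begin{align*}
\cD_{q,2}&:=\{(\alpha,\beta)\in\cB:\ s\,r_1(s)r_2(s)\ge\rho\text{ for some }s\},\\
\cD_{q,3}&:=\{(\alpha,\beta)\in\cB:\ s\,i(\rho r_1(s))\ge\beta\text{ for some }s\},\\
\cD_{q,4}&:=\{(\alpha,\beta)\in\cB:\ s\,i(\rho r_2(s))\ge\alpha\text{ for some }s\},
\end{align*}
and let $\cD_{q,1}$ be the rest of $\cB$. Define
\begin{equation}
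G_q(s):=s\ln q+h_q(p)-\max_{p_0,e}\Bigl\{(1-s)h_q(p_0)+s\bigl[H(e)+(1-e_0)\ln(q-1)+e_4\ln(q-2)\bigr]\Bigr\},\label{eq:Gq}
\end{equation}
where $p_0\in[0,1]$ and the probability vector $e=(e_0,\dots,e_4)$ satisfy
\begin{equation}
e_1+e_3+e_4=d(r_1(s)),\quad e_2+e_3+e_4=d(r_2(s)),\quad(1-s)p_0+s(e_1+e_2+e_4)=p.\label{eq:e}
\end{equation}
This is a concave maximization with at most two free variables. We put $G_q(s)=\infty$ if it is infeasible.

\begin{thm}[Gray--Wyner Region for $q$-ary Symmetric Sources]\label{thm:q}
For the $q$-ary symmetric source with $0<\rho<1$ and all $(\alpha,\beta)\in\cB$,
\[
\Upsilon(\alpha,\beta)=\begin{cases}
\min_{(\alpha\vee\beta)/\ln q\le s\le1}G_q(s),&(\alpha,\beta)\in\cD_{q,1},\\
\alpha+\beta-I(X;Y),&(\alpha,\beta)\in\cD_{q,2},\\
\alpha,&(\alpha,\beta)\in\cD_{q,3},\\
\beta,&(\alpha,\beta)\in\cD_{q,4}.
\end{cases}
\]
On $\cD_{q,1}$, every optimizer can be given the alphabet $[q]\cup\{*\}$ in such a way that the law of $(W,X,Y)$ is invariant under simultaneous permutations of $[q]$.
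\end{thm}

The parameter $s$ is the probability that $W\ne*$. The proof is in Section~\ref{sec:q}.

\subsection{Implications of Our Results}

Let $\lambda,\mu\in(0,1)$. By \cite{Nair}, the inequality $\mathbb E[f(X)g(Y)]\le\|f\|_{1/\lambda}\|g\|_{1/\mu}$ holds for all $f,g$ if and only if
\begin{equation}
L_{\lambda,\mu}(W):=I(X,Y;W)-\lambda I(X;W)-\mu I(Y;W)\label{eq:L}
\end{equation}
is nonnegative for all $W$. For a binary source with $0<\rho<1$, Lemma~\ref{lem:bit} shows that it fails exactly when $\ell=\lambda\ell_X+\mu\ell_Y$ is solved by a bit with distinct posteriors.

On the diagonal the threshold is explicit. Suppose that $P_{00}\ne P_{11}$, and let $\delta\uparrow\delta_+$ in \eqref{eq:ld}. The minimum of $L_{\lambda(\delta),\lambda(\delta)}$ is negative and tends to zero. Since $\min L_{\lambda,\lambda}$ is continuous and nonincreasing in $\lambda$, the inequality with $\mu=\lambda$ holds if and only if
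\[
\lambda\le\lim_{\delta\uparrow\delta_+}\lambda(\delta)=\ln\frac{P_{00}}{P_{11}}\bigg/\ln\frac{(1-a)(1-b)}{ab}.
\]
For $a=b$, this is equivalent to the formula for conjugate exponents in \cite{Cao}.

We do not treat negatively correlated $q$-ary sources. Nor do we treat the envelopes with equality constraints, which \cite{Yu} also finds for the DSBS and which are not needed for the rate region.

\section{Preliminaries on the Lagrangian}\label{sec:pre}

Throughout this section, $\lambda,\mu\in[0,1)$ and $P$ is one of the sources of Theorems~\ref{thm:binary} and~\ref{thm:q}. In both cases, the bipartite graph with edge set $\supp P$ is connected. Let $\mathcal P$ be the simplex of distributions on $\supp P$. For a nonnegative matrix $A$ with the same support as $P$, and for $Q\in\mathcal P$, define
\[
F_A(Q):=\sum_{x,y}Q(x,y)\ln\frac{Q(x,y)}{A_{xy}}+\lambda H(Q_X)+\mu H(Q_Y).
\]
The posteriors of any $W$ average to $P$, so
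\begin{equation}
L_{\lambda,\mu}(W)=\sum_wP_W(w)F_A(Q^w)-F_A(P).\label{eq:LF}
\end{equation}

\begin{lem}\label{lem:dual}
Let $\varphi$ be continuous on $\mathcal P$. There is a nonnegative matrix $A$ with the same support as $P$ that has the following property. If $\nu$ minimizes $\int\varphi\,d\nu$ among probability measures on $\mathcal P$ with mean $P$, then $\nu$ is concentrated on the minimizers of $\varphi(Q)-\sum Q\ln A$. In particular, for a suitable $A$, all posteriors of all minimizers of $L_{\lambda,\mu}$ minimize $F_A$.
\end{lem}

\begin{IEEEproof}
The minimum of $\int\varphi\,d\nu$ is the value at $P$ of the lower convex envelope of $\varphi$, and a finitely supported $\nu$ attains it. Since $P$ is in the relative interior of $\mathcal P$, the envelope has a supporting affine function at $P$. Write it as $Q\mapsto\sum Q\ln A$. Then $\varphi(Q)-\sum Q\ln A$ is nonnegative, and its integral under any minimizing $\nu$ is zero. For the last statement take $\varphi(Q)=-H(Q)+\lambda H(Q_X)+\mu H(Q_Y)$.
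\end{IEEEproof}

For strictly positive probability vectors $\xi$ and $\eta$, define
\[
Z(\xi,\eta):=\sum_{x,y}A_{xy}\xi_x^\lambda\eta_y^\mu,\qquad Q_{\xi,\eta}(x,y):=\frac{A_{xy}\xi_x^\lambda\eta_y^\mu}{Z(\xi,\eta)}.
\]

\begin{lem}\label{lem:Z}
If $Q$ minimizes $F_A$, then its marginals $(\xi,\eta)$ are strictly positive and maximize $Z$. Moreover, $Q=Q_{\xi,\eta}$ and $\min F_A=-\ln\max Z$.
\end{lem}

\begin{IEEEproof}
Suppose that a marginal of $Q$ has a zero. By connectedness, some edge $(x,y)$ has exactly one endpoint of zero mass, say $Q_X(x)=0<Q_Y(y)$. Mixing $Q$ with a mass $\epsilon$ at $(x,y)$ changes $F_A$ by $(1-\lambda)\epsilon\ln\epsilon+O(\epsilon)$. This is negative for small $\epsilon$, a contradiction.

Expanding the relative entropies gives, for all $Q',\xi',\eta'$,
\begin{equation}
F_A(Q')+\ln Z(\xi',\eta')=D(Q'\|Q_{\xi',\eta'})-\lambda D(Q'_X\|\xi')-\mu D(Q'_Y\|\eta').\label{eq:gibbs}
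\end{equation}
Taking $Q'=Q_{\xi',\eta'}$ shows that $\min F_A\le-\ln Z(\xi',\eta')$ for all $(\xi',\eta')$. Taking $(Q',\xi',\eta')=(Q,\xi,\eta)$ shows that $\min F_A=-\ln Z(\xi,\eta)+D(Q\|Q_{\xi,\eta})$. These two facts imply the claims.
\end{IEEEproof}

For a $2\times2$ matrix we use the coordinates $u=\ln(\xi_1/\xi_0)$ and $v=\ln(\eta_1/\eta_0)$. We write $Q_{u,v}$ for $Q_{\xi,\eta}$, and
\[
\Psi(u,v):=\ln Z=\ln\sum_{x,y}A_{xy}e^{\lambda ux+\mu vy}-\lambda\ln(1+e^u)-\mu\ln(1+e^v).
\]
Its partial derivatives are
\begin{equation}
\partial_u\Psi=\lambda\bigl(Q_{u,v}(X=1)-\xi_1\bigr),\qquad\partial_v\Psi=\mu\bigl(Q_{u,v}(Y=1)-\eta_1\bigr).\label{eq:grad}
\end{equation}
The next lemma is the central one. It is proved in Appendix~\ref{app:two}.

\begin{lem}\label{lem:two}
Let $A$ be a nonnegative $2\times2$ matrix with at most one zero entry.
\begin{enumerate}
\item For any closed intervals $U,V\subseteq\mathbb R$, bounded or not, the maximizers of $\Psi$ on $U\times V$ yield at most two distributions $Q_{u,v}$.
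\item Let $\lambda,\mu>0$. If two distinct critical points of $\Psi$ have the same value, then they are exactly the maximizers of $\Psi$ on $\mathbb R^2$. The $u$-coordinate of any other critical point lies strictly between theirs.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:bit}
Let $P$ be a binary source with $0<\rho<1$.
\begin{enumerate}
\item Every minimizer of $L_{\lambda,\mu}$ has at most two posteriors. If it has two, then both have the same support as $P$, they have equal odds ratios, and
\begin{equation}
\ell=\lambda\ell_X+\mu\ell_Y\quad\text{on }\supp P.\label{eq:kkt}
\end{equation}
\item Conversely, let $\lambda,\mu\in(0,1)$, and let $W$ be a bit with two distinct posteriors, both with the same support as $P$. If \eqref{eq:kkt} holds, then $W$ is the unique minimizer of $L_{\lambda,\mu}$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
By Lemmas~\ref{lem:dual} and~\ref{lem:Z}, each posterior of a minimizer has marginals that maximize $Z$, and it equals $A_{xy}Q^w_X(x)^\lambda Q^w_Y(y)^\mu/\max Z$. Statement 1 follows from this and Statement 1 of Lemma~\ref{lem:two}.

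For Statement 2, put $A_{xy}:=Q^w(x,y)Q^w_X(x)^{-\lambda}Q^w_Y(y)^{-\mu}$. By \eqref{eq:kkt}, this does not depend on $w$, and $F_A(Q^w)=0$. At $(\xi,\eta)=(Q^w_X,Q^w_Y)$ we have $Z=1$ and $Q_{\xi,\eta}=Q^w$. By \eqref{eq:grad}, the cases $w=0,1$ give two distinct critical points at which $\Psi=0$. By Lemma~\ref{lem:two} they are the only maximizers of $\Psi$. By Lemma~\ref{lem:Z}, the minimizers of $F_A$ are then exactly $Q^0$ and $Q^1$. Now \eqref{eq:LF} shows that $W$ minimizes $L_{\lambda,\mu}$ and that every minimizer has its posteriors in $\{Q^0,Q^1\}$. The weights are determined by $P$.
\end{IEEEproof}

For the $q$-ary symmetric source, let $\cF_q$ be the family of auxiliary variables on $[q]\cup\{*\}$ with the following two properties. The law of $(W,X,Y)$ is invariant under simultaneous permutations of $[q]$, and both $\mathbb P(X=W)$ and $\mathbb P(Y=W)$ are at least $\mathbb P(W\ne*)/q$. The following lemma is proved in Appendix~\ref{app:q}.

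\begin{lem}\label{lem:q}
For the $q$-ary symmetric source with $0<\rho<1$, every minimizer of $L_{\lambda,\mu}$ belongs to $\cF_q$.
\end{lem}

It remains to pass from the Lagrangian to \eqref{eq:U}. Any part of a private message can be sent on the common link instead. Hence the Gray--Wyner coding theorem gives, for every $W$,
\begin{equation}
\Upsilon(\alpha,\beta)\le\Phi(W):=I(X,Y;W)+[\alpha-I(X;W)]^++[\beta-I(Y;W)]^+.\label{eq:transfer}
\end{equation}
In particular, $\Upsilon$ is $1$-Lipschitz in each variable.

\begin{lem}\label{lem:alt}
Let $\cF$ be a compact family of channels $P_{W|XY}$ with a fixed finite output alphabet. Suppose that it contains every minimizer of $L_{\lambda,\mu}$ for all $\lambda,\mu\in[0,1)$. For $(\alpha,\beta)\in\cB$, consider the conditions:
\begin{enumerate}
\item[(a)] some $W\in\cF$ satisfies $X-W-Y$, $I(X;W)\le\alpha$ and $I(Y;W)\le\beta$;
\item[(b)] some $W\in\cF$ satisfies $W-X-Y$, $I(X;W)\le\alpha$ and $I(Y;W)\ge\beta$;
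\item[(c)] some $W\in\cF$ satisfies $W-Y-X$, $I(X;W)\ge\alpha$ and $I(Y;W)\le\beta$.
\end{enumerate}
They are equivalent to $\Upsilon=\alpha+\beta-I(X;Y)$, to $\Upsilon=\alpha$, and to $\Upsilon=\beta$, respectively. If none of them holds, then every optimizer in \eqref{eq:U} meets both constraints with equality and minimizes $L_{\lambda,\mu}$ for some $\lambda,\mu\in(0,1)$.
\end{lem}

\begin{IEEEproof}
We first show that $\Upsilon=\min_{\cF}\Phi$. The triples $(I(X;W),I(Y;W),I(X,Y;W))$ form a compact convex set, by time sharing and the support lemma. Fix $\theta\in(0,1)$. The function $L_{\lambda,\mu}(W)+\lambda\alpha+\mu\beta$ is affine in this triple and affine in $(\lambda,\mu)\in[0,\theta]^2$, so it has a saddle point. The corresponding $W$ minimizes some $L_{\lambda,\mu}$, and thus lies in $\cF$. It also minimizes
\[
I(X,Y;W)+\theta[\alpha-I(X;W)]^++\theta[\beta-I(Y;W)]^+,
\]
whose minimum is at most $\Upsilon$. So $\Phi(W)\le\Upsilon+(1-\theta)(\alpha+\beta)$. Letting $\theta\uparrow1$ and using \eqref{eq:transfer} and compactness proves the claim. The three equivalences now follow from the identities
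\begin{align*}
\Phi(W)-\bigl(\alpha+\beta-I(X;Y)\bigr)&=I(X;Y|W)+[I(X;W)-\alpha]^++[I(Y;W)-\beta]^+,\\
\Phi(W)-\alpha&=I(Y;W|X)+[I(X;W)-\alpha]^++[\beta-I(Y;W)]^+,
\end{align*}
and the counterpart of the second one with $X$ and $Y$ exchanged.

Suppose that none of (a)--(c) holds, so that \eqref{eq:lower} is strict. Let $(\lambda,\mu)\in[0,1]^2$ be a subgradient of $\Upsilon$ at $(\alpha,\beta)$, and let $W$ be an optimizer. For every $W'$,
\[
L_{\lambda,\mu}(W')\ge\Upsilon(\alpha,\beta)-\lambda\alpha-\mu\beta\ge L_{\lambda,\mu}(W).
\]
Thus $W$ minimizes $L_{\lambda,\mu}$, and each constraint with a positive multiplier is tight. If $\lambda=1$, the choice $W'=X$ gives $\Upsilon\le\alpha+\mu(\beta-I(X;Y))$. The right side is a convex combination of two terms in \eqref{eq:lower}, which contradicts strictness. So $\lambda<1$, and likewise $\mu<1$. If $\mu=0$, then $L_{\lambda,0}(W)\ge(1-\lambda)\alpha>0$, whereas a constant $W'$ gives zero. So $\mu>0$, and likewise $\lambda>0$.
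\end{IEEEproof}

\section{Proof of Theorem \ref{thm:binary}}\label{sec:binary}

\subsection{The Planar Faces}

By Lemma~\ref{lem:bit}, we may apply Lemma~\ref{lem:alt} to the family of all bits. We show that conditions (a), (b), (c) describe $\cD_2,\cD_3,\cD_4$. We use two facts: correlations multiply along a Markov chain of bits, and the law of two bits is determined by their means and their correlation.

A bit as in (a) is nonconstant, and its correlations $r,r'$ with $X,Y$ satisfy $rr'=\rho$. After relabeling, both are positive. If $t$ is its bias, then $r\le r_1(t)$ and $r'\le r_2(t)$, so $(\alpha,\beta)\in\cD_2$. Conversely, suppose that $r_1(t)r_2(t)\ge\rho$. The chain $X-W-Y$ with $W\sim\Bern(t)$ and correlations $\rho/r_2(t)$ and $r_2(t)$ has $(X,Y)\sim P$, and it satisfies (a).

If $W-X-Y$ and $W\sim\Bern(t)$ has correlation $r\ge0$ with $X$, then $I(X;W)=i_a(t,r)$ and $I(Y;W)=i_b(t,\rho r)$. Both increase with $r$, so (b) is equivalent to $(\alpha,\beta)\in\cD_3$. Condition (c) is symmetric. This proves the last three cases of Statement 2.

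\subsection{Construction of $W_t$}\label{sec:constr}

At the largest admissible $r$, the value of $i_a(t,r)$ is
\[
h(a)-(1-t)h\!\left(\frac{1-a}{1-t}\right)\ \text{ if }t\le a,\qquad h(a)-t\,h\!\left(\frac at\right)\ \text{ if }t\ge a.
\]
This continuous function of $t$ increases on $(0,a]$ and decreases on $[a,1)$. We have $a_0,a_1\in(0,1)$ exactly when it exceeds $\alpha$. The same holds for $Y$, so $J$ is an open interval, possibly empty at this stage. On $J$ we have $i_a(t,r_1)=\alpha$ and $i_b(t,r_2)=\beta$, and $r_1,r_2$ are positive and smooth by the implicit function theorem. If $(\alpha,\beta)\in\cD_1$, then every $t\in J$ satisfies
\begin{equation}
r_1r_2<\rho,\qquad\rho r_1<r_2,\qquad\rho r_2<r_1.\label{eq:three}
\end{equation}

Fix $t\in J$ satisfying \eqref{eq:three}. The log odds ratio of $Q^w$ has a positive derivative in $z_w$, so the left side of \eqref{eq:kappa} has a positive derivative in $\kappa$. As $\kappa\downarrow1$, it tends to
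\[
(1-t)a_0b_0+ta_1b_1=ab+r_1r_2\sqrt{a(1-a)b(1-b)}<P_{11}.
\]
As $\kappa\to\infty$, it tends to its value at $\kappa=\infty$, which is
\begin{equation}
\min\{a,\ b,\ (1-t)a_0+tb_1,\ (1-t)b_0+ta_1\}.\label{eq:four}
\end{equation}
Since $r_2>\rho r_1$, the number $b_1$ exceeds the mean of $Y$ given $W=1$ in the chain $W-X-Y$ with parameters $(t,r_1)$. That mean is at least $a_1P_{11}/a$. Also $a_0\ge a_0P_{11}/a$. Hence the third term in \eqref{eq:four} exceeds $P_{11}$, and by symmetry so does the fourth. The first two terms are $P_{11}+P_{10}$ and $P_{11}+P_{01}$. It follows that \eqref{eq:kappa} has a unique solution, and that this solution is finite if and only if $P$ has full support.

If $P$ has full support, then so do $Q^0$ and $Q^1$. If, say, $P_{10}=0$, then $P_{11}=a$. The bounds on the last two terms of \eqref{eq:four} then give $b_w>a_w$ for both $w$, so again $\supp Q^w=\supp P$. In either case $Q^w$ is smooth in $t$.

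The function $\ell$ is a sum of a function of $x$ and a function of $y$. With full support this is the equality of the odds ratios, and on three points it is automatic. Since $\ell_X$ and $\ell_Y$ are strictly increasing, \eqref{eq:lin} has a unique solution.

Let $N:=\frac{d}{dt}(tQ^1)$. Then $\frac d{dt}((1-t)Q^0)=-N$ and $\sum N=1$. Differentiation gives
\[
G'(t)=\sum N\ell,\qquad\frac d{dt}I(X;W_t)=\sum N\ell_X,\qquad\frac d{dt}I(Y;W_t)=\sum N\ell_Y,
\]
where the sums run over $\supp P$. The last two derivatives vanish, since $I(X;W_t)=\alpha$ and $I(Y;W_t)=\beta$. Thus \eqref{eq:lin} gives $G'(t)=c$.

\subsection{Every Root Is Optimal}\label{sec:suff}

Suppose that $t\in J$ satisfies \eqref{eq:three} and $c=0$, and write $W=W_t$. We check that $\lambda,\mu\in(0,1)$. The log odds of $W=1$ given $(x,y)$ equal $\ell(x,y)$ plus a constant. So $\lambda\le0$ would imply $\Cov(W,X|Y=y)\le0$ for both $y$. But conditional expectations given a bit are affine, and hence
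\[
\mathbb E\,\Cov(W,X|Y)=(r_1-\rho r_2)\sqrt{\Var(W)\Var(X)}>0.
\]
Therefore $\lambda>0$, and likewise $\mu>0$. Summing $Q^1=Q^0e^{\lambda\ell_X+\mu\ell_Y}$ over $x$ gives
\begin{equation}
e^{(1-\mu)\ell_Y(y)}=\mathbb E_{Q^0}\bigl[e^{\lambda\ell_X(X)}\,\big|\,Y=y\bigr].\label{eq:cond}
\end{equation}
The right side is strictly increasing in $y$, because $\kappa>1$ and $\lambda\ell_X$ is strictly increasing. Hence $\mu<1$, and likewise $\lambda<1$.

By Lemma~\ref{lem:bit}, $W_t$ is the unique minimizer of $L_{\lambda,\mu}$. Every $W'$ that is feasible in \eqref{eq:U} therefore satisfies
\[
I(X,Y;W')\ge L_{\lambda,\mu}(W')+\lambda\alpha+\mu\beta\ge L_{\lambda,\mu}(W_t)+\lambda\alpha+\mu\beta=G(t),
\]
with equality only for $W'=W_t$. So $W_t$ is the only optimizer. The labeling $a_0<a_1$ determines $t$ from this optimizer, so on $\cD_1$ there is at most one root.

\subsection{Existence of a Root}

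Let $(\alpha,\beta)\in\cD_1$, and let $W$ be an optimizer. By Lemmas~\ref{lem:alt} and~\ref{lem:bit}, it is a bit with $I(X;W)=\alpha$ and $I(Y;W)=\beta$. Its posteriors have the same support as $P$ and a common odds ratio $\kappa\in(0,\infty]$, and \eqref{eq:kkt} holds for some $\lambda,\mu\in(0,1)$. Label $W$ so that $Q^1_X(1)>Q^0_X(1)$, and let $t$ be its bias.

Equation \eqref{eq:cond} holds for this bit too. It shows that $Q^1_Y(1)-Q^0_Y(1)$ has the sign of $\kappa-1$. Hence both terms on the right side of
\[
\Cov(X,Y)=\mathbb E\,\Cov(X,Y|W)+t(1-t)\bigl(Q^1_X(1)-Q^0_X(1)\bigr)\bigl(Q^1_Y(1)-Q^0_Y(1)\bigr)
\]
have that sign. Since $\rho>0$, we get $\kappa>1$, and $W$ is positively correlated with $Y$. Its correlations with $X$ and $Y$ are thus $r_1(t)$ and $r_2(t)$, so $t\in J$ and $W=W_t$.

Every $W_{t'}$ with $t'\in J$ is feasible in \eqref{eq:U}. Therefore $t$ minimizes $G$ on the open interval $J$, and $c=G'(t)=0$. This completes the proof of Theorem~\ref{thm:binary}.

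\begin{rem}\label{rem:dsbs}
For the DSBS, take $t=1/2$. If one of the inequalities \eqref{eq:three} fails, then $(\alpha,\beta)$ lies on the corresponding planar face. Otherwise Section~\ref{sec:constr} applies at this $t$, and $Q^1(x,y)=Q^0(1-x,1-y)$. Then $\ell,\ell_X,\ell_Y$ change sign under complementation, so $c=0$. By Section~\ref{sec:suff}, $W_{1/2}$ is optimal. These are the four cases of \cite[Theorem 1]{Yu}.
\end{rem}

\section{Proof of Theorem \ref{thm:lossy}}\label{sec:lossy}

For $0<\theta\le1$, put
\[
\Phi_\theta(W):=I(X,Y;W)+\theta[R_{X|W}(D_1)-R_1]^++\theta[R_{Y|W}(D_2)-R_2]^+.
\]
Moving private rate to the common link shows that $R_0\le\Phi_1(W)$ for all $W$. For feasible $W$ we have $\Phi_1(W)=I(X,Y;W)$. So $R_0=\inf_W\Phi_1(W)$, and we must show that bits suffice.

Uniformly in $W$, we have $0\le\Phi_1-\Phi_\theta\le2(1-\theta)\ln2$. Fano's inequality also gives $0\le R_{X|W}(0)-R_{X|W}(D)\le h(D)$ for $D\le1/2$, and the same holds for $Y$. It is therefore enough to show that a bit minimizes $\Phi_\theta$ when $\theta<1$ and $D_1,D_2>0$. The minimum in the theorem is attained because $\Phi_1$ is lower semicontinuous on the compact set of bits.

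Let $R(x,d)$ be the Hamming rate-distortion function of $\Bern(x)$. It equals $h(x)-h(d)$ for $d\le x\wedge(1-x)$ and is zero otherwise. For $\lambda,\zeta\ge0$, put
\[
\psi(x,\lambda,\zeta):=\min_{0\le d\le1}\{\lambda R(x,d)+\zeta d\}.
\]
This function is continuous, and it is concave and positively homogeneous in $(\lambda,\zeta)$. Lagrange duality for the allocation of distortion among the values of $W$ gives
\begin{equation}
R_{X|W}(D)=\max_{0\le\sigma\le1/D}\Bigl\{\sum_wP_W(w)\psi(Q^w_X(1),1,\sigma)-\sigma D\Bigr\}.\label{eq:rd}
\end{equation}
Larger $\sigma$ can be omitted because $\psi(x,1,\sigma)\le\ln2<1$. We also have
\begin{equation}
\psi(x,1,\sigma)=\min_{|u|\le\sigma}\{\ln(1+e^u)-ux\}-\ln(1+e^{-\sigma}).\label{eq:clip}
\end{equation}
Indeed, both sides equal $h(x)-\ln(1+e^{-\sigma})$ if $x\wedge(1-x)\ge1/(1+e^\sigma)$, and both equal $\sigma(x\wedge(1-x))$ otherwise.

Let $\Omega$ be the compact convex set of $\omega=(\lambda,\mu,\zeta_1,\zeta_2)$ with $\lambda,\mu\in[0,\theta]$, $0\le\zeta_1\le\lambda/D_1$ and $0\le\zeta_2\le\mu/D_2$. For a probability measure $\nu$ on $\mathcal P$ with mean $P$, define
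\begin{align*}
\varphi_\omega(Q)&:=-H(Q)+\psi(Q_X(1),\lambda,\zeta_1)+\psi(Q_Y(1),\mu,\zeta_2),\\
\Lambda(\nu,\omega)&:=H(P)+\int\varphi_\omega\,d\nu-\lambda R_1-\mu R_2-\zeta_1D_1-\zeta_2D_2.
\end{align*}
If $\nu$ is the law of the posterior of $W$, then \eqref{eq:rd} gives $\max_\Omega\Lambda(\nu,\cdot)=\Phi_\theta(W)$. The measures $\nu$ form a weakly compact convex set, and $\Lambda$ is continuous, affine in $\nu$ and concave in $\omega$. By the minimax theorem \cite{Sion}, it has a saddle point $(\nu^*,\omega^*)$.

Write $\omega^*=(\lambda,\mu,\lambda\sigma,\mu\tau)$ with $\sigma,\tau$ finite, and let $A$ be the matrix that Lemma~\ref{lem:dual} gives for $\varphi_{\omega^*}$. By \eqref{eq:clip},
\[
\varphi_{\omega^*}(Q)-\sum Q\ln A=\min_{|u|\le\sigma,\ |v|\le\tau}\bigl\{D(Q\|Q_{u,v})-\Psi(u,v)\bigr\}+\text{constant}.
\]
Every minimizer of this function is of the form $Q_{u,v}$, where $(u,v)$ maximizes $\Psi$ on the rectangle. By Lemma~\ref{lem:two} there are at most two such distributions. So $\nu^*$ has at most two atoms, and it is the posterior law of a bit $W^*$. The saddle point property gives $\Phi_\theta(W^*)\le\Phi_\theta(W)$ for every $W$, as required.

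\section{Proof of Theorem \ref{thm:q}}\label{sec:q}

By Lemma~\ref{lem:q}, we may apply Lemma~\ref{lem:alt} to $\cF_q$. Let $W\in\cF_q$ with $s:=\mathbb P(W\ne*)>0$. Given $W=*$, both $X$ and $Y$ are uniform. Given $W=w\in[q]$, each is a mixture of the point mass at $w$ and the uniform distribution. Let $r,r'\in[0,1]$ be the weights of the point mass for $X$ and $Y$. Then $I(X;W)=s\,i(r)$ and $I(Y;W)=s\,i(r')$.

The chain $X-W-Y$ with parameters $(s,r,r')$ produces the symmetric source with parameter $srr'$. Since $r$ and $r'$ can be decreased freely, condition (a) is equivalent to $(\alpha,\beta)\in\cD_{q,2}$. The chain $W-X-Y$ exists for every $(s,r)$ and has $r'=\rho r$. So (b) is equivalent to $(\alpha,\beta)\in\cD_{q,3}$, and (c) is symmetric. A constant $W$ satisfies none of (a)--(c). This proves the last three cases.

On $\cD_{q,1}$, Lemmas~\ref{lem:alt} and~\ref{lem:q} show that every optimizer lies in $\cF_q$ and satisfies $s\,i(r)=\alpha$ and $s\,i(r')=\beta$. Equivalently, $s\ge(\alpha\vee\beta)/\ln q$, $r=r_1(s)$ and $r'=r_2(s)$.

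An invariant law of $(W,X,Y)$ is specified by $s$, by $p_0:=\mathbb P(X\ne Y|W=*)$, and by the conditional probabilities $e_0,\dots,e_4$, given $W\ne*$, of the five events
\[
X=Y=W,\qquad X\ne Y=W,\qquad Y\ne X=W,\qquad X=Y\ne W,\qquad W,X,Y\text{ distinct}.
\]
The equations \eqref{eq:e} say exactly that $r=r_1(s)$, $r'=r_2(s)$ and $(X,Y)\sim P$. For a fixed $w$, the five events contain $1$, $q-1$, $q-1$, $q-1$ and $(q-1)(q-2)$ pairs, and the pairs within each event are equally likely. Hence
\[
H(X,Y|W)=(1-s)\bigl(\ln q+h_q(p_0)\bigr)+s\bigl[H(e)+(1-e_0)\ln(q-1)+e_4\ln(q-2)\bigr].
\]
Since $H(X,Y)=\ln q+h_q(p)$, the least value of $I(X,Y;W)$ at a given $s$ is $G_q(s)$. All these variables are feasible in \eqref{eq:U}, and they include every optimizer. Minimizing over $s$ completes the proof.

\appendices

\section{Proof of Lemma \ref{lem:two}}\label{app:two}

Define
\[
\phi_1(z):=\ln\frac{A_{01}+A_{11}e^z}{A_{00}+A_{10}e^z},\qquad
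\phi_2(z):=\ln\frac{A_{10}+A_{11}e^z}{A_{00}+A_{01}e^z},\qquad
f(u):=\frac{\phi_1(\lambda u)}{1-\mu},\qquad g(v):=\frac{\phi_2(\mu v)}{1-\lambda}.
\]
Under $Q_{u,v}$, the log odds of $Y=1$ are $\mu v+\phi_1(\lambda u)$. So by \eqref{eq:grad}, $\partial_v\Psi$ has the sign of $\mu(f(u)-v)$. Similarly, $\partial_u\Psi$ has the sign of $\lambda(g(v)-u)$.

If $\mu=0$, then $\Psi$ and $Q_{u,v}$ do not depend on $v$, and $g$ is constant. Either $\lambda>0$ and the maximizing $u$ is unique, or $\lambda=0$ and $Q_{u,v}$ is constant. Statement 1 holds in both cases. The case $\lambda=0$ is symmetric, so assume $\lambda,\mu>0$.

For fixed $u$, the unique maximizer of $\Psi(u,\cdot)$ on $V$ is the point $v(u)$ of $V$ nearest to $f(u)$. It is continuous in $u$. By the envelope theorem, $M(u):=\Psi(u,v(u))$ is continuously differentiable, and $M'(u)=\partial_u\Psi(u,v(u))$. This derivative has the sign of
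\[
\Delta(u):=g(v(u))-u.
\]

\textbf{Claim:} There is an interval, possibly empty or unbounded, such that $\Delta$ is strictly increasing on it and strictly decreasing on each side of it.

If $\det A=0$, then $g$ is constant and the claim is clear. Otherwise,
\[
\phi_1'(z)=\frac{A_{11}e^z}{A_{01}+A_{11}e^z}-\frac{A_{10}e^z}{A_{00}+A_{10}e^z}
\]
has the sign of $\det A$. Both fractions lie in $[0,1]$ and at least one lies in $(0,1)$, so $0<|\phi_1'|<1$. The same statements hold for $\phi_2$.

The Schwarzian derivative $\mathsf S\phi:=\phi'''/\phi'-\frac32(\phi''/\phi')^2$ vanishes on M\"obius maps, equals $-\frac12$ for the exponential function, and obeys the chain rule
\[
\mathsf S(g\circ f)=((\mathsf Sg)\circ f)\,(f')^2+\mathsf Sf.
\]
Since $e^{\phi_j(z)}$ is a M\"obius function of $e^z$, the chain rule gives $-\frac12(\phi_j')^2+\mathsf S\phi_j=-\frac12$. Thus
\[
\mathsf S\phi_j=\tfrac12\bigl((\phi_j')^2-1\bigr)<0.
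\]
It follows that $T:=g\circ f$ has $T'>0$ and $\mathsf ST<0$. Consequently
\[
\bigl((T')^{-1/2}\bigr)''=-\tfrac12(\mathsf ST)(T')^{-1/2}>0.
\]
By this strict convexity, $\{T'>1\}$ is an interval, and $T'=1$ at no more than two points. The continuous function $\Delta$ equals $T(u)-u$ on the interval $f^{-1}(V)$ and has slope $-1$ outside it. The claim therefore holds with the interval $\{T'>1\}\cap f^{-1}(V)$.

By the claim, $\Delta$ has at most three zeros, so $M$ is not constant on any nondegenerate interval. Suppose that $M$ had three maximizers on $U$. Then $M'$, and hence $\Delta$, would take the signs $-,+,-,+$ at four increasing points. This contradicts the claim and proves Statement 1.

For Statement 2, take $U=V=\mathbb R$. The critical points of $\Psi$ are the points $(u,f(u))$ with $\Delta(u)=0$. Let $u_0<u_1$ be zeros of $\Delta$ with $M(u_0)=M(u_1)$. Rolle's theorem gives a third zero between them, and there can be no other. For three zeros to exist, all three monotone pieces of $\Delta$ must be present, with one zero in the interior of each. So the successive signs of $M'$ are $+,-,+,-$. Since $M(u_0)=M(u_1)$, the global maximizers of $M$ are exactly $u_0$ and $u_1$.

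\section{Proof of Lemma \ref{lem:q}}\label{app:q}

Average the supporting affine function in the proof of Lemma~\ref{lem:dual} over simultaneous permutations of $[q]$. It remains supporting at $P$. Rescaling $A$ does not change the minimizers of $F_A$, so we may take
\[
A_{xy}=1+k\,\mathbf 1\{x=y\},\qquad k>-1.
\]
Then
\[
F_A(Q)=I_Q(X;Y)-(1-\lambda)H(Q_X)-(1-\mu)H(Q_Y)-Q(X=Y)\ln(1+k).
\]
If $k=0$, the only minimizer is the uniform distribution on $[q]^2$. If $k<0$, every minimizer has $Q(X=Y)\le1/q$. To see this, note that the $q$ cyclic shifts of $Y$ preserve the first three terms and give $Q(X=Y)$ an average of $1/q$. But $P$ is a mixture of minimizers, and $P(X=Y)>1/q$. Hence $k>0$.

Let $Q$ minimize $F_A$, with marginals $\xi$ and $\eta$. Put $\Sigma_1:=\sum_j\xi_j^\lambda$ and $\Sigma_2:=\sum_j\eta_j^\mu$. By Lemma~\ref{lem:Z}, $(\xi,\eta)$ maximizes $Z=\Sigma_1\Sigma_2+k\sum_j\xi_j^\lambda\eta_j^\mu$, and $Q=Q_{\xi,\eta}$. Taking marginals gives
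\begin{equation}
Z\xi_j^{1-\lambda}=\Sigma_2+k\eta_j^\mu,\qquad Z\eta_j^{1-\mu}=\Sigma_1+k\xi_j^\lambda,\qquad j\in[q].\label{eq:fix}
\end{equation}
If $\lambda\mu=0$, these equations force $\xi$ and $\eta$ to be uniform. The minimizer of $L_{\lambda,\mu}$ is then constant, and it belongs to $\cF_q$. So assume $\lambda,\mu>0$.

By \eqref{eq:fix}, $\ln\eta_j$ is a strictly increasing and strictly convex function of $\ln\xi_j$, and vice versa. Neither function depends on $j$. Each $\ln\xi_j$ is a fixed point of their composition, which is strictly convex and so has at most two fixed points. Thus either $\xi$ and $\eta$ are both uniform, or each takes two values, with the larger values at the same indices.

Consider the second case. Let $j$ be an index of the larger values, and put $x:=\xi_j^\lambda$ and $y:=\eta_j^\mu$. The derivative of the composition at its larger fixed point exceeds one, that is,
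\begin{equation}
\frac{\lambda\mu}{(1-\lambda)(1-\mu)}\cdot\frac{kx}{\Sigma_1+kx}\cdot\frac{ky}{\Sigma_2+ky}>1.\label{eq:unstable}
\end{equation}
Suppose that a second index $j'$ carries the larger values. Multiply $\xi_j,\xi_{j'}$ by $1+\epsilon_1,1-\epsilon_1$, and multiply $\eta_j,\eta_{j'}$ by $1+\epsilon_2,1-\epsilon_2$. The vectors remain probability vectors. To second order, $Z$ changes by
\[
-\lambda(1-\lambda)x(\Sigma_2+ky)\epsilon_1^2-\mu(1-\mu)y(\Sigma_1+kx)\epsilon_2^2+2k\lambda\mu xy\,\epsilon_1\epsilon_2.
\]
By \eqref{eq:unstable} this quadratic form is indefinite, which contradicts maximality. So the larger values occur at a single index $w$. We say that $Q$ is peaked at $w$.

Next, at most one minimizer is peaked at a given $w$. Restrict $Z$ to vectors that are constant off $w$. In terms of $(1-\xi_w,\xi_w)$ and $(1-\eta_w,\eta_w)$, this restriction is the function $Z$ of the positive matrix
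\[
\begin{bmatrix}(q-1)^{1-\lambda-\mu}(q-1+k)&(q-1)^{1-\lambda}\\(q-1)^{1-\mu}&1+k\end{bmatrix}.
\]
By permutation symmetry, the uniform pair is a critical point of the unrestricted $Z$, and hence of the restriction. Two distinct minimizers peaked at $w$ would give two more critical points with equal values, both with $\xi_w>1/q$. The uniform pair would not lie between them, contrary to Statement 2 of Lemma~\ref{lem:two}.

Therefore each minimizer of $F_A$ is either $Q^*\propto A$ or one of at most $q$ peaked distributions. If peaked minimizers exist, then by symmetry and uniqueness there is exactly one, $Q^w$, for each $w\in[q]$, and a permutation $\pi$ maps $Q^w$ to $Q^{\pi(w)}$. By Lemma~\ref{lem:dual}, a minimizer of $L_{\lambda,\mu}$ has its posteriors among $Q^*,Q^1,\dots,Q^q$. Since $P_X$ is uniform, $Q^1,\dots,Q^q$ receive equal weights. Hence the minimizer belongs to $\cF_q$.

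\end{document}
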